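\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{On the number of character heights in principal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

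\begin{document}
\maketitle

\begin{abstract}
Brauer's height zero conjecture, now a theorem, describes the blocks in which only one character height occurs.
We prove that the derived length of a Sylow subgroup of any finite group is at most quadratic in the number of heights in the principal block, which gives a bound whose existence Moret\'o conjectured in 2003.
We also show that this number does not bound the number of character degrees of a Sylow subgroup, which disproves a conjecture of Isaacs, Moret\'o, Navarro and Tiep.
\end{abstract}

\section{Introduction}

At the 2003 Gainesville conference on finite groups, A. Moret\'o proposed extensions of the It\^o--Michler theorem and of Brauer's height zero conjecture to non-abelian Sylow subgroups and defect groups.
Fix a finite group $G$, a prime $\ell$ and a Sylow $\ell$-subgroup $P$ of $G$.
Write $\nu$ for the $\ell$-adic valuation, $\cd(G)$ for the set of irreducible character degrees, and
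$$\cH(G)=\{\nu(\chi(1))\mid\chi\in\Irr(G)\}.$$
The set of heights of the irreducible characters in an $\ell$-block $B$ is denoted by $\hgt(B)$.
For the principal block $B_0(G)$ the height of $\chi$ is $\nu(\chi(1))$, so $\hgt(B_0(G))\subseteq\cH(G)$.
With $\dl$ standing for derived length, the conjecture reads as follows.

\begin{conj}[Moret\'o, \cite{Mo04}; see {\cite[Conj.~4.2(3), 4.5(3)]{Mo26}}]\label{conj-dl}
\leavevmode
\begin{enumerate}[(i)]
\item $\dl(P)$ is bounded in terms of $|\cH(G)|$.
\item If $B$ is an $\ell$-block with defect group $D$, then $\dl(D)$ is bounded in terms of $|\hgt(B)|$.
\end{enumerate}
\end{conj}

By Taketa's inequality $\dl(P)\le|\cd(P)|$, this would follow from a later conjecture of Isaacs, Moret\'o, Navarro and Tiep and from its block version. We quote both from Moret\'o's recent survey.

\begin{conj}[{\cite[Conj.~4.3, 4.6]{Mo26}}]\label{conj-cd}
With the notation above, $|\cd(P)|\le|\cH(G)|+1$ and $|\cd(D)|\le|\hgt(B)|+1$.
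\end{conj}

Several special cases are known.
The case $|\cH(G)|=1$ is the It\^o--Michler theorem, and the case $|\hgt(B)|=1$ was completed by Malle, Navarro, Schaeffer Fry and Tiep \cite{MNST24}.
Groups with a single character degree divisible by $\ell$ were treated in \cite{IMNT09}.
Conjecture \ref{conj-dl} was verified for symmetric and general linear groups by Moret\'o \cite{Mo04} and by Giannelli, Mart\'inez and Schaeffer Fry \cite{GMS22}.

Other work has concentrated on the extreme elements of these sets.
The largest element of $\cH(G)$ bounds $\nu(|G:F(G)|)$; see Moret\'o--Wolf \cite{MW04} for solvable groups and Yang--Qian \cite{YQ18} in general.
For recent progress on the smallest positive height, see \cite{AGNS26} and \cite{LWZZ26}.
However, $\cH(G)$ may consist of a few very large numbers, and to our knowledge no bound in terms of its cardinality was available for arbitrary finite groups.

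In this paper we give such a bound, using the principal block only.
Our first main result is the following.

\begin{thm}\label{main-dl}
There is an absolute constant $C$ such that
$$\dl(P)\le C\,|\hgt(B_0(G))|^2$$
for every finite group $G$, every prime $\ell$ and every Sylow $\ell$-subgroup $P$ of $G$.
In particular, Conjecture \ref{conj-dl}(i) holds, and Conjecture \ref{conj-dl}(ii) holds for principal blocks.
\end{thm}

Our treatment of the simple groups uses core towers, as does the work of Feng, Li and Zhang \cite{FLZ19} on the inductive blockwise Alperin weight condition.
Building on \cite{AF90} and \cite{An94}, they label both a basic set and the weights of a block of a classical group by tuples of partitions, or equivalently by towers of $\ell$-cores, and they read off the action of automorphisms from the labels.
In a unipotent block the non-degenerate labels are fixed, and the characters extend by \cite{Ma08}.
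We use these labels to prescribe heights.
Changing a single core tower gives many heights in the principal block, and extendibility carries them to every group having the given composition factor (see Corollary \ref{comp-factor}).
To put the composition factors together, we bound the length of a characteristic series linearly in $|\cH(G)|$. This step rests on \cite{YQ18} and \cite{HM16}.

The stronger conjecture turns out to be false, and no other function can repair it.

\begin{thm}\label{main-cd}
For every prime $\ell$ and every $k\ge1$ there is a finite group $G$ with a single $\ell$-block such that $|\cH(G)|\le6$ and $|\cd(G)|\le29$, while a Sylow $\ell$-subgroup $P$ of $G$ satisfies $|\cd(P)|\ge k$.
In particular, both inequalities of Conjecture \ref{conj-cd} fail for every prime.
\end{thm}

For blocks which need not be principal we obtain the following.

\begin{thm}\label{main-solv}
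Let $B$ be an $\ell$-block of a solvable group with defect group $D$, and let $m=|\hgt(B)|$. Then $\dl(D)\le5m(m+1)$.
\end{thm}

We do not settle Conjecture \ref{conj-dl}(ii) for non-principal blocks of non-solvable groups.
Moret\'o also expects the optimal bounds to be logarithmic. We do not prove this; according to \cite[\S4]{Mo26} it is unknown even when $G$ is an $\ell$-group.

The sections are arranged in the following way.
Section \ref{sec-prel} collects general lemmas and the labels of characters.
Simple groups are treated in Section \ref{sec-simple}.
Theorems \ref{main-dl} and \ref{main-cd} are proved in Sections \ref{sec-principal} and \ref{sec-degrees} respectively, and Theorem \ref{main-solv} in the Appendix.

\section{Preliminaries}\label{sec-prel}

\subsection{General results}

Our reference for characters and blocks is \cite{Na98}.
We write $F(G)$, $E(G)$ and $F^*(G)$ for the Fitting subgroup, the layer and the generalized Fitting subgroup, and $d_\ell(G)$ for the derived length of a Sylow $\ell$-subgroup of $G$.
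If $N\unlhd G$, then $d_\ell(G)\le d_\ell(N)+d_\ell(G/N)$ and $\Irr(B_0(G/N))\subseteq\Irr(B_0(G))$.
For an irreducible character $\lambda$ of a central subgroup, put $\cH(G\mid\lambda)=\{\nu(\chi(1))\mid\chi\in\Irr(G\mid\lambda)\}$.

The first lemma is a form of Taketa's argument, close to the one used by Isaacs and Knutson \cite{IK98}.

\begin{lem}\label{taketa}
Let $Z$ be a central $\ell'$-subgroup of $G$, $\lambda\in\Irr(Z)$, and $U$ a normal $\ell$-subgroup of $G$. Then $\dl(U)\le|\cH(G\mid\lambda)|$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup and $W\ne1$ a normal $\ell$-subgroup of $G$.
Let $a(W)$ be the least value of $\nu(\psi(1))$ over the $\psi\in\Irr(P)$ which are non-trivial on $W$.
If $\psi$ attains this value, then $\Ind_{P\times Z}^G(\psi\times\lambda)$ has an irreducible constituent $\chi$ with $\nu(\chi(1))\le a(W)$, and $\chi$ is non-trivial on $W$.
By Clifford's theorem every irreducible constituent of $\Res^G_P\chi$ is non-trivial on $W$, so $\nu(\chi(1))\ge a(W)$.
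Hence $a(W)\in\cH(G\mid\lambda)$.

Suppose that $W'\ne1$, and let $\psi$ attain $a(W')$.
Write $\psi=\Ind_T^P\xi$ with $\xi$ linear.
Then $W\nleq T$, since otherwise $W'\le\ker\psi$.
So $\Ind_T^P1_T$ has an irreducible constituent which is non-trivial on $W$, and its degree is less than $|P:T|=\psi(1)$.
Thus $a(W)<a(W')$.
Now let $W$ run through the derived series of $U$.
\end{proof}

The next argument is due to Murai \cite{Mu94} in the case of height zero.

\begin{lem}\label{ascent}
Let $N\cong S^t$ be a minimal normal subgroup of $G$, where $S$ is non-abelian simple.
If $\theta\in\Irr(B_0(S))$ extends to $\Aut(S)$, then $t\,\nu(\theta(1))\in\hgt(B_0(G))$.
\end{lem}

\begin{proof}
The character $\vartheta=\theta\times\cdots\times\theta$ of $B_0(N)$ extends to $\Aut(S)\wr\fS_t=\Aut(N)$, and therefore to $G$.
Let $P$ be a Sylow $\ell$-subgroup of $G$ and $\eta$ an extension of $\vartheta$ to $NP$.
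Only one block of $NP$ covers $B_0(N)$, so $\eta\in\Irr(B_0(NP))$.
The group $NP$ is normal of $\ell'$-index in $M=NPC_G(P)$.
Choose $\xi\in\Irr(B_0(M))$ over $\eta$; then $\nu(\xi(1))=\nu(\vartheta(1))$.

By Brauer's third main theorem, $B_0(M)^G=B_0(G)$.
By \cite[Cor.~6.4]{Na98}, the degree of the $B_0(G)$-part of $\Ind_M^G\xi$ has the same valuation as the degree of $\Ind_M^G\xi$, which is $\nu(\vartheta(1))$.
So some constituent $\chi\in\Irr(B_0(G))$ has $\nu(\chi(1))\le\nu(\vartheta(1))$.
Equality holds because $\chi$ lies over $\vartheta$.
\end{proof}

We need three consequences of the classification of finite simple groups.

\begin{thm}\label{cited}
\leavevmode
\begin{enumerate}[(i)]
\item {\rm(Yang--Qian \cite{YQ18})} There is an absolute constant $\kappa\ge1$ such that $\nu(|G:F(G)|)\le\kappa\max\cH(G)$ for all $G$ and $\ell$.
\item {\rm(Halasi--Mar\'oti \cite{HM16})} An $\ell$-solvable group acting faithfully and completely reducibly on a finite $\F_\ell$-space $V$ has a base of size at most $3$. Hence its order is at most $|V|^3$.
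\item {\rm(\cite[\S2.5]{GLS98}, \cite[Lem.~3.1]{LNTT15})} If $S$ is non-abelian simple, then $\Out(S)$ is solvable of derived length at most $3$, and $|\Out(S)|_\ell\le|S|_\ell$ whenever $\ell$ divides $|S|$.
\end{enumerate}
\end{thm}

\subsection{A characteristic series}

Define $L(G)$ by $L(G)/O_{\ell'}(G)=F^*(G/O_{\ell'}(G))$; note that $F^*(G)\le L(G)$.
Put $L_0(G)=1$ and $L_{i+1}(G)/L_i(G)=L(G/L_i(G))$.

\begin{lem}\label{growth}
For every finite group $G$ we have $|G|_\ell\le|L_2(G)|_\ell^4$.
\end{lem}

\begin{proof}
First let $Y$ be any group whose components all have order divisible by $\ell$.
Write $E(Y)/Z(E(Y))=S_1\times\cdots\times S_t$ with $S_i$ simple; then $\ell$ divides each $|S_i|$.
The group $Y/C_Y(E(Y))$ embeds in $\Aut(S_1\times\cdots\times S_t)$.
Since $\nu(t!)\le t$, Theorem \ref{cited}(iii) gives
\begin{equation}\label{eq-layer}
|Y:C_Y(E(Y))|_\ell\le|E(Y)/Z(E(Y))|_\ell^3 .
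\end{equation}

We may assume that $O_{\ell'}(G)=1$.
Put $U=O_\ell(G)$, $E=E(G)$ and $H=C_G(E)$.
Then $F^*(H)=U$, so $X=H/U$ acts faithfully on $V=U/\Phi(U)$, and $O_\ell(X)=1$.
Let $K=O_{\ell'}(X)$, $Y=C_X(K)$, and let $R$ be a Sylow $\ell$-subgroup of $X$.
The $\ell$-solvable group $KR$ acts on the direct sum of its composition factors in $V$.
The kernel of this action is a normal $\ell$-subgroup of $KR$, so it centralizes $K$.
By Theorem \ref{cited}(ii),
$$|X:Y|_\ell=|R:C_R(K)|\le|V|^3\le|U|^3.$$

Next, $O_\ell(Y)=1$, and $O_{\ell'}(Y)=Z(K)$ is central in $Y$.
So the components of $Y$ have order divisible by $\ell$, and $C_Y(E(Y))=C_Y(F^*(Y))=Z(K)$.
Applying (\ref{eq-layer}) to $G$ and to $Y$, we get
$$|G|_\ell=|G:H|_\ell\,|U|\,|X:Y|_\ell\,|Y|_\ell\le|E/Z(E)|_\ell^3\,|U|^4\,|E(Y)|_\ell^3 .$$
Let $J\unlhd G$ be the preimage of $E(Y)$ in $H$.
The image of $J$ in $G/UE=G/L_1(G)$ is a product of components, so $JE\le L_2(G)$.
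As $J\cap E=Z(E)$, we have $|JE|=|E/Z(E)|\,|U|\,|E(Y)|$, and the lemma follows.
\end{proof}

\subsection{Labels for alternating and classical groups}\label{labels}

We consider three families of simple groups $S$ at the same time.
In each of them a \emph{label} is a finite set $\Lambda$ of integers, called \emph{beads}, and each bead $z$ has a \emph{level} $x(z)\ge0$.
\begin{enumerate}[(a)]
\item $S=\fA_n$ with $n\ge7$. A label is a $\beta$-set of a partition of $n$, and $x(z)=z$. Put $\Theta(x)=x!$.
\item $S=\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$ with $n\ge5$, and accordingly $Q=q$ or $-q$. A label is a set $\{Q^x\mid x\in X\}$, where $X$ is a $\beta$-set of a partition of $n$. The bead $Q^x$ has level $x$. Put $\Theta(x)=\prod_{h=1}^x(Q^h-1)$.
\item $S$ is of type $B_n$, $C_n$, $D_n$ or ${}^2D_n$ over $\F_q$ with $n\ge5$. A label is a set $\{q^x\mid x\in X\}\cup\{-q^y\mid y\in Y\}$, where $(X,Y)$ is a symbol of rank $n$ which is non-degenerate, that is, $X\ne Y$. The number $|X|-|Y|$ is odd in types $B_n$ and $C_n$, and is congruent modulo $4$ to $0$ in type $D_n$ and to $2$ in type ${}^2D_n$. The beads $\pm q^x$ have level $x$. Put $\Theta(x)=\prod_{h=1}^x(q^{2h}-1)$.
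\end{enumerate}
A label determines a character $\chi_\Lambda$, which is an irreducible character of $\fS_n$ in case (a) and a unipotent character of $S$ otherwise.
The usual shift adds beads without changing the character.
The degree formulas of Frobenius and of Lusztig (see \cite[\S13.8]{Ca85}) take the common form
\begin{equation}\label{eq-degree}
\chi_\Lambda(1)=\pm\gamma\,\frac{\prod_{z<z'}(z'-z)}{\prod_z\Theta(x(z))},
\end{equation}
where $z,z'$ run through $\Lambda$, and the rational number $\gamma$ depends only on $S$ and $|\Lambda|$.

Assume now that $\ell\nmid q$ in cases (b) and (c). We arrange the possible beads on \emph{runners}.
In case (a), let $e=\ell$; the runners are the sequences $z,z+e,z+2e,\dots$ with $0\le z<e$.
In the other cases, define $e$ and $u$ as follows.
\begin{itemize}
\item In case (b) with $\ell$ odd, $e$ is the order of $Q$ modulo $\ell$, and $u=Q^e$.
\item In case (c) with $\ell$ odd, $e$ is the order of $q^2$ modulo $\ell$, and $u=\pm q^e$ with the sign such that $\ell\mid u-1$.
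\item If $\ell=2$, then $e=2$ and $u=q^2$.
\end{itemize}
The runners are the sequences $z,zu,zu^2,\dots$ with $x(z)<e$.
Moving a bead to the preceding place on its runner removes an $e$-hook, or an $e$-cohook in case (c) with $u<0$.
Making all possible moves produces the \emph{core}, and the number of moves is the \emph{weight}.

\begin{thm}\label{unip}
Let $S$ be as in (a), (b) or (c).
\begin{enumerate}[(i)]
\item In cases (b) and (c), every $\chi_\Lambda$ extends to $\Aut(S)$.
\item Suppose that we are in case (a) or that $\ell\nmid q$. If $\Lambda$ has the same core as a label of the trivial character, then $\chi_\Lambda$ lies in the principal $\ell$-block.
\item If $\ell\mid q$, then $B_0(S)$ contains all irreducible characters except the Steinberg character.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is \cite[Thm.~2.4 and 2.5]{Ma08}, since $n\ge5$ and degenerate symbols are excluded.
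In case (a), part (ii) is Nakayama's rule. For odd $\ell$ it follows from the main theorem of \cite{CE94} and \cite[\S3]{BMM93}; see also \cite{FS82} and \cite{FS89}.
For $\ell=2$ all unipotent characters lie in the principal block by \cite[Thm.~21.14]{CE04}.
For (iii), see \cite[Thm.~6.18]{CE04}.
\end{proof}

\section{The case of simple groups}\label{sec-simple}

\subsection{Core towers}

For a partition $\mu$ of $w$, let $f^\mu$ be the degree of the corresponding character of $\fS_w$.

\begin{lem}\label{tower}
Let $\ell^k\le w<\ell^{k+1}$ and $0\le j\le k-2$. Then $\nu(f^\mu)=j$ for some partition $\mu$ of $w$.
\end{lem}

\begin{proof}
An $\ell$-core tower has $\ell^i$ entries in row $i$ for each $i\ge0$, and every entry is an $\ell$-core.
Let $\beta_i$ be the total size of the entries in row $i$.
The partitions $\mu$ of $w$ correspond bijectively to the towers with $\sum\beta_i\ell^i=w$, and
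$$(\ell-1)\,\nu(f^\mu)=\sum_i\beta_i-\sum_i\alpha_i,$$
where $w=\sum\alpha_i\ell^i$ is the $\ell$-adic expansion; see \cite{Mac71} and \cite{Ol93}.

For $j=0$ take $\beta_i=\alpha_i$.
For $j>0$ take $\beta_k=\alpha_k-1$, $\beta_{k-j}=\alpha_{k-j}+\ell$, $\beta_i=\alpha_i+\ell-1$ if $k-j<i<k$, and $\beta_i=\alpha_i$ otherwise.
Then $\sum\beta_i\ell^i=w$ and $\sum\beta_i-\sum\alpha_i=j(\ell-1)$.
A tower with these sizes exists. Indeed, for $i\le1$ we have $\beta_i<\ell$, so $(\beta_i)$ is an $\ell$-core. For $i\ge2$ we have $\beta_i<2\ell\le\ell^i$, so we can use $\beta_i$ copies of $(1)$.
\end{proof}

\subsection{Extendible characters of different heights}

Let $h(S)$ be the number of heights of those characters in $\Irr(B_0(S))$ which extend to $\Aut(S)$.

\begin{prop}\label{simple}
There is an absolute constant $c_0$ such that $d_\ell(S)\le h(S)+c_0$ for every non-abelian simple group $S$ and every prime $\ell$.
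\end{prop}

\begin{proof}
The simple groups not listed in \S\ref{labels} are sections of linear groups of bounded degree.
For them $d_\ell(S)$ is bounded, by Zassenhaus' theorem on solvable linear groups.
We prove that $d_\ell(S)\le h(S)+6$ for the groups in (a)--(c).

\emph{Case 1: $S$ is alternating, or $\ell\nmid q$.}
The trivial character belongs to the $\beta$-set $\{n\}$ or to one of the symbols $(\{n\},\emptyset)$, $(\{n\},\{0\})$, $(\{0,n\},\emptyset)$.
So its weight $w$ is at least $\lfloor(n-1)/e\rfloor$, that is, $n\le e(w+1)$.

Now $S$ is a section of $\fS_n$, $\GL_n(q^2)$ or $\GL_{2n+1}(q)$ in case (a), (b) or (c) respectively.
A Sylow $\ell$-subgroup of this larger group is an extension of an abelian group by a subgroup of $\fS_v$, where $v\le4w+5$.
For the linear groups, this follows from \cite{We55} if $\ell$ is odd, and from the fact that $2$-groups are monomial if $\ell=2$.
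Hence $d_\ell(S)\le1+\lfloor\log_\ell(4w+5)\rfloor$.
We may thus assume that $w\ge1$, and then
\begin{equation}\label{eq-sylow}
d_\ell(S)\le k+5,\qquad\text{where } k=\lfloor\log_\ell w\rfloor .
\end{equation}

We single out the runner $z_0,z_1,\dots$, where $z_b=\ell b$ in case (a) and $z_b=u^b$ otherwise.
Choose a label $\Lambda_1$ of the trivial character having $r\ge w$ beads on this runner, and with $\ell$ dividing $|\Lambda_1|$ in case (a).
Let $\mu$ be a partition of $w$ with $\beta$-set $\{b_1<\dots<b_r\}$.
Define $\Lambda_\mu$ by replacing the beads $z_0,\dots,z_{r-1}$ of the core of $\Lambda_1$ with $z_{b_1},\dots,z_{b_r}$.

The sets $\Lambda_\mu$ and $\Lambda_1$ have the same number of beads, the same sum of levels and the same core.
In case (c), one is obtained from the other by $2w$ single steps along runners. Either no step changes $|X|-|Y|$ or each step changes it by $\pm2$, so this number is preserved modulo $4$.
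Moreover, the symbol is non-degenerate, since the runner $(z_b)$ has a gap before its last bead and the runner $(-z_b)$ has none.
Thus $\Lambda_\mu$ is a label for $S$.
In case (a), conjugation of partitions interchanges the first and the last component of the $\ell$-quotient, and only the first is non-empty here. So $\chi_{\Lambda_\mu}$ is irreducible on $\fA_n$.
By Theorem \ref{unip}, in all cases we obtain a character in $\Irr(B_0(S))$ which extends to $\Aut(S)$.

It remains to compute its height.
Put $a=1$ in case (a) and $a=\nu(u-1)$ otherwise. In cases (b) and (c) we have $\nu(u^j-1)=a+\nu(j)$ for $j\ge1$; this holds for $\ell=2$ as well, since then $4\mid u-1$.
We get the following.
\begin{enumerate}[(1)]
\item $\nu(z_b-z_{b'})=a+\nu(b-b')$ for $b\ne b'$.
\item If $z$ lies on another runner, then $\nu(z_b-z)$ does not depend on $b$.
It is $0$ in case (a) and for odd $\ell$.
For $\ell=2$ it is $\nu(Q-1)$ in case (b). For $\ell=2$ in case (c), it is $\nu(q\mp1)$ if $z=\pm q^x$ with $x$ odd, and it is $1$ if $z=-q^x$ with $x$ even.
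\item $\nu(\Theta(eb))=a'b+\nu(b!)$ with $a'$ independent of $b$.
Here $a'=a$ in case (a) and for odd $\ell$. For $\ell=2$ we have $a'=a+\nu(Q-1)$ in case (b) and $a'=2a+1$ in case (c).
\end{enumerate}
Since $\sum b_i=w+\binom r2$, formula (\ref{eq-degree}) yields
$$\nu(\chi_{\Lambda_\mu}(1))=c+\sum_{i<j}\nu(b_j-b_i)-\sum_i\nu(b_i!)=c-\nu(w!)+\nu(f^\mu),$$
with $c$ independent of $\mu$.
Lemma \ref{tower} gives $h(S)\ge k-1$, and we conclude by (\ref{eq-sylow}).

\emph{Case 2: $\ell\mid q$.}
A Sylow $\ell$-subgroup is a section of a unitriangular group of degree $2n+1$, so $d_\ell(S)\le\lceil\log_2(2n+1)\rceil\le\lfloor n/2\rfloor+4$.
For $2\le j\le n/2$ put $X_j=\{j,n+1-j\}$.
Take the $\beta$-set $X_j$ in case (b). In case (c), take the symbol $(X_j,\{0\})$ for types $B_n$ and $C_n$, the symbol $(X_j,\{0,1\})$ for type $D_n$, and the symbol $(X_j\cup\{0\},\{1\})$ for type ${}^2D_n$.
By (\ref{eq-degree}), the degree of the corresponding character has valuation $c+j\nu(q)$, with $c$ independent of $j$.
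At most one of these characters is the Steinberg character, so $h(S)\ge\lfloor n/2\rfloor-2$ by Theorem \ref{unip}.
\end{proof}

\begin{cor}\label{comp-factor}
If $S$ is a non-abelian composition factor of $G$, then $d_\ell(S)\le|\hgt(B_0(G))|+c_0$.
\end{cor}

\begin{proof}
Some quotient of $G$ has a minimal normal subgroup isomorphic to a power of $S$.
Lemma \ref{ascent}, applied to this quotient, gives $h(S)\le|\hgt(B_0(G))|$.
\end{proof}

\section{The principal blocks}\label{sec-principal}

\subsection{The length of the series}

Fix an integer $c\ge1$ with $\kappa(3/4)^c<1$, where $\kappa$ is as in Theorem \ref{cited}(i), and put $s=2c+1$.

\begin{prop}\label{length}
If $m=|\cH(G)|$, then $G/L_{sm}(G)$ is an $\ell'$-group.
\end{prop}

\begin{proof}
Write $L_i=L_i(G)$, $n_i=\nu(|G:L_i|)$ and $f_i=\max\cH(G/L_i)$. Each $f_i$ belongs to $\cH(G)$.
Since $F(G/L_i)\le L_{i+1}/L_i$, Theorem \ref{cited}(i) and Lemma \ref{growth} applied to $G/L_i$ give
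$$n_{i+1}/\kappa\le f_i\le n_i\qquad\text{and}\qquad n_{i+2}\le\tfrac34\,n_i .$$
Whenever $n_{i+1}>0$, it follows that
$$f_{i+s}\le n_{i+1+2c}\le(3/4)^c\,n_{i+1}<n_{i+1}/\kappa\le f_i .$$
If $n_{sm}$ were positive, then $f_0>f_s>\dots>f_{sm}$ would be $m+1$ distinct elements of $\cH(G)$.
\end{proof}

\begin{prop}\label{all-chars}
If $m=|\cH(G)|$, then $d_\ell(G)\le sm(m+c_0+1)$.
\end{prop}

\begin{proof}
A Sylow $\ell$-subgroup of $L_{i+1}(G)/L_i(G)$ is isomorphic to one of $F^*(\bar G)$, for a quotient $\bar G$ of $G$ with $O_{\ell'}(\bar G)=1$.
It is therefore a product of pairwise commuting groups, namely $O_\ell(\bar G)$ and Sylow $\ell$-subgroups of the components of $\bar G$.
The first has derived length at most $m$ by Lemma \ref{taketa}.
The others have derived length at most $m+c_0+1$ by Corollary \ref{comp-factor}.
Now apply Proposition \ref{length}.
\end{proof}

\subsection{Passing to the principal block}

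\begin{proof}[Proof of Theorem \ref{main-dl}]
Let $m=|\hgt(B_0(G))|$. We may assume that $O_{\ell'}(G)=1$.
Put $U=O_\ell(G)$ and $E=E(G)$, let $R$ be a Sylow $\ell$-subgroup of $F^*(G)=UE$, and set $M=EC_G(R)$.
The Frattini argument gives $G=EN_G(R)$, so $M\unlhd G$.

\emph{Claim 1}: $|\cH(G/M)|\le m$.

Let $B$ be a block of $G$ covering $B_0(M)$.
A defect group of $B$ contains $U$, and it contains a Sylow $\ell$-subgroup of $E$ because $B$ covers $B_0(E)$.
So some defect group $D$ of $B$ contains $R$, and then $C_G(D)\le M$.
By \cite[Thm.~9.19 and Lem.~9.20]{Na98}, this inclusion implies that $B=B_0(M)^G$.
Thus $B_0(G)$ is the only block covering $B_0(M)$, and $\Irr(G/M)\subseteq\Irr(B_0(G))$.

\emph{Claim 2}: $d_\ell(M)\le m+c_0+4$.

Let $K$ be a component of $G$.
Then $\ell$ divides $|K/Z(K)|$, so $R\cap K\nleq Z(K)$. Hence $C_G(R)$ normalizes $K$.
As $\Aut(K)$ embeds in $\Aut(K/Z(K))$, Theorem \ref{cited}(iii) shows that $C_G(R)'''$ acts on each component by inner automorphisms.
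It also centralizes $U$, and therefore
$$C_G(R)'''\le E\,C_G(F^*(G))=EZ(U).$$
So $M/EZ(U)$ has derived length at most $3$. On the other hand, $d_\ell(EZ(U))\le m+c_0+1$ by Corollary \ref{comp-factor}.

By the two claims and Proposition \ref{all-chars},
$$d_\ell(G)\le sm(m+c_0+1)+m+c_0+4 .$$
Since $m\ge1$, the theorem follows.
\end{proof}

\section{The character degrees of Sylow subgroups}\label{sec-degrees}

Our examples are affine groups built from $\GL_3(q)$ and an abelian unipotent group $A$.
The degrees of the whole group are governed by the stabilizers in $A$ of subspaces, and those of a Sylow subgroup by the stabilizers of flags.
We choose $A$ so that the former have few different orders and the latter have many.

\subsection{The construction}

Let $q=\ell^f$, and regard $W=\F_{q^2}$ as a plane over $\F_q$.
The field $W$ acts on itself by multiplication, and so it is contained in $\cE=\End_{\F_q}(W)$.
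Equip $\cE$ with the non-degenerate $\F_\ell$-bilinear form $(a,b)\mapsto\operatorname{Tr}_{\F_q/\F_\ell}(\operatorname{tr}(ab))$.
Fix an $\F_\ell$-subspace $\Delta$ of $W\subseteq\cE$, and put $A=\Delta^\perp\subseteq\cE$.

For $\F_q$-subspaces $X,Y$ of $W$, let $\cE(X,Y)=\{a\in\cE\mid aX\subseteq Y\}$.
This space has codimension $\dim X\cdot(2-\dim Y)$ over $\F_q$, and
\begin{equation}\label{eq-perp}
\cE(X,Y)^\perp=\{b\in\cE\mid bY=0,\ bW\subseteq X\}.
\end{equation}
Indeed, the two sides have the same dimension, and $(ab)^2=0$ for $a\in\cE(X,Y)$ and $b$ in the right-hand side.

\begin{lem}\label{index}
If $(X,Y)\ne(W,0)$, then $|A:A\cap\cE(X,Y)|=q^{\dim X\cdot(2-\dim Y)}$.
\end{lem}

\begin{proof}
All elements of (\ref{eq-perp}) are singular, whereas the non-zero elements of $\Delta$ are invertible.
So $\Delta\cap\cE(X,Y)^\perp=0$, which means that $A+\cE(X,Y)=\cE$.
\end{proof}

Let $a\in A$ act on $M=W\oplus W$ by $u_a(x,y)=(x,y+ax)$.
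For an $\F_q$-subspace $\Pi$ of $M$, let $X$ be its projection to the first summand and $Y$ its intersection with the second.
The stabilizer of $\Pi$ in $A$ is then $A_\Pi=A\cap\cE(X,Y)$.

The group $\Gamma=\GL_3(q)\times A$ acts faithfully on $\Omega=\Hom_{\F_q}(\F_q^3,M)$ by $(g,a)\mu=u_a\mu g^{-1}$.
Let $V$ be the dual group of $\Omega$, so that $\Irr(V)=\Omega$, and define
$$G=V\rtimes\Gamma .$$
Since $V$ is a self-centralizing normal $\ell$-subgroup, $G$ has a single $\ell$-block.
A Sylow $\ell$-subgroup is $P=V\rtimes(T\times A)$, where $T$ is the group of upper unitriangular matrices in $\GL_3(q)$.

\subsection{The characters of $G$ and $P$}

\begin{prop}\label{deg-G}
We have $|\cd(G)|\le29$, and the $\ell$-part of each element of $\cd(G)$ lies in $\{1,\,q,\,q^2,\,q^3,\,q^5,\,q|A|\}$.
\end{prop}

\begin{proof}
The degrees of $G$ are the numbers $|\Gamma:\Gamma_\mu|\,\xi(1)$ with $\mu\in\Omega$ and $\xi\in\Irr(\Gamma_\mu)$.
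Let $\mu$ have kernel $N$ and image $\Pi$, put $r=\dim\Pi$, and let $X,Y$ be as above, so that $r=\dim X+\dim Y$.
A pair $(g,a)$ fixes $\mu$ exactly when $a\in A_\Pi$, $gN=N$, and $g$ acts on $\F_q^3/N\cong\Pi$ as $u_a$ does. Hence
$$\Gamma_\mu\cong\Hom(\Pi,N)\rtimes(\GL(N)\times A_\Pi),\qquad
|\Gamma:\Gamma_\mu|=|A:A_\Pi|\prod_{i=0}^{r-1}(q^3-q^i).$$
We go through the values of $r$, using Lemma \ref{index}.

If $r=0$, then $\Gamma_\mu=\GL_3(q)\times A$. The group $\GL_3(q)$ has at most $8$ degrees, with $\ell$-parts $1,q,q^3$.

If $r=1$, then $|A:A_\Pi|\in\{1,q^2\}$ and $\Gamma_\mu\cong(\F_q^2\rtimes\GL_2(q))\times A_\Pi$.
The degrees of $\Gamma_\mu$ are among $1$, $q-1$, $q$, $q+1$, $q^2-1$ and $(q^2-1)(q-1)$.
This gives at most $12$ degrees of $G$, with $\ell$-parts $1,q,q^2,q^3$.

If $r=2$, then $\GL(N)\times A_\Pi$ is abelian, and the degrees of $\Gamma_\mu$ are the orbit lengths of $\F_q^\times\times A_\Pi$ on $\Pi$.
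For $\dim X=0$ or $2$, the index $|A:A_\Pi|$ is $1$ or $|A|$ respectively, $A_\Pi$ acts trivially on $\Pi$, and the orbit lengths are $1$ and $q-1$.
For $\dim X=1$, the index is $q$. In this case $A_\Pi$ acts on $\Pi$ with kernel $A\cap\cE(X,0)$, and so it induces a full group of $q$ transvections. The orbit lengths are then $1$, $q-1$ and $q(q-1)$.
This gives at most $7$ degrees of $G$, with $\ell$-parts $q,q^2,q^3,q|A|$.

If $r=3$, then $\Gamma_\mu$ is abelian, and $(\dim X,\dim Y)$ is $(1,2)$ or $(2,1)$.
So $|A:A_\Pi|\in\{1,q^2\}$, and we get $2$ degrees of $G$, with $\ell$-parts $q^3,q^5$.
\end{proof}

\begin{prop}\label{deg-P}
For every non-zero $z\in W$ we have $q^6/|\Delta\cap\F_qz|\in\cd(P)$.
\end{prop}

\begin{proof}
Choose a basis $z,z'$ of $W$. Let $\mu\in\Omega$ send the standard basis of $\F_q^3$ to $(z,0)$, $(0,1)$, $(z',0)$.
Given $a\in A$, the equation $u_a\mu=\mu g$ has a solution $g\in T$ if and only if $az=0$ and $az'\in\F_q$, and the solution is then unique.
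So the stabilizer of $\mu$ in $T\times A$ is isomorphic to $A\cap J$, where
$$J=\{a\in\cE\mid az=0,\ aW\subseteq\F_q\}$$
has order $q$.
Consequently $P$ has an irreducible character of degree $q^3|A:A\cap J|$ over $\mu$.

By (\ref{eq-perp}) we have $J^\perp=\cE(\F_q,\F_qz)$, and so $(A+J)^\perp=\Delta\cap J^\perp=\Delta\cap\F_qz$.
Therefore $|A:A\cap J|=|A+J|/q=q^3/|\Delta\cap\F_qz|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cd}]
Take $f=2k(k+1)$, write $\F_q=\F_\ell(x)$, and choose $\omega\in W\setminus\F_q$.
For $1\le i\le k$, let $z_i=1+x^i\omega$, and let $\Delta_i$ be the $\F_\ell$-span of the elements $x^{2ki+h}$ with $0\le h<i$.
Put $\Delta=\sum_i\Delta_iz_i$.

Suppose that $\sum_i\delta_iz_i\in\F_qz_j$ with $\delta_i\in\Delta_i$. Then $\sum_i\delta_i(x^i-x^j)=0$.
The $i$-th summand is a polynomial in $x$ over $\F_\ell$ whose exponents lie strictly between $2ki$ and $2k(i+1)$.
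These ranges are disjoint and lie below $f$, so every summand vanishes. Thus $\delta_i=0$ for $i\ne j$.
This shows that $\Delta\cap\F_qz_j=\Delta_jz_j$, which has order $\ell^j$.

By Proposition \ref{deg-P}, $q^6/\ell^j\in\cd(P)$ for $1\le j\le k$.
The bounds on $|\cH(G)|$ and $|\cd(G)|$ are given by Proposition \ref{deg-G}.
\end{proof}

\appendix
\section{Appendix: The blocks of solvable groups}

By a \emph{triple} $(G,Z,\lambda)$ we mean here a solvable group $G$, a central $\ell'$-subgroup $Z$ and a character $\lambda\in\Irr(Z)$. We call it \emph{reduced} if $Z=O_{\ell'}(G)$.

\begin{lem}\label{descent}
Let $(G,Z,\lambda)$ be a triple and $Z\le N\unlhd G$.
Then there is a triple $(G^*,Z^*,\lambda^*)$ such that $G^*/Z^*$ is isomorphic to a subgroup of $\ell'$-index in $G/N$ and $\cH(G^*\mid\lambda^*)\subseteq\cH(G\mid\lambda)$.
Moreover, $\dl(O_\ell(G/N))\le|\cH(G\mid\lambda)|$.
\end{lem}

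\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup of $G$. Choose an irreducible constituent $\chi$ of $\Ind_{P\times Z}^G(1_P\times\lambda)$ of $\ell'$-degree, and $\theta\in\Irr(N)$ under $\chi$.
Then $|G:G_\theta|$, $\theta(1)$ and the multiplicity of $\theta$ in $\Res^G_N\chi$ are prime to $\ell$.
The order of the class in $H^2(G_\theta/N,\mathbb C^\times)$ attached to $\theta$ divides this multiplicity.
So the character triple $(G_\theta,N,\theta)$ is isomorphic to a triple $(G^*,Z^*,\lambda^*)$ in our sense, and the Clifford correspondence gives the inclusion.

Finally, $O_\ell(G/N)\le G_\theta/N$ is isomorphic to a normal $\ell$-subgroup of $G^*$, so Lemma \ref{taketa} applies.
\end{proof}

Using the lemma repeatedly with $N=O_{\ell'}(G)$, we can replace any triple by a reduced one with isomorphic Sylow $\ell$-subgroups, without enlarging $\cH(G\mid\lambda)$.

\begin{proof}[Proof of Theorem \ref{main-solv}]
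By Fong's reductions (see \cite[Ch.~9 and 10]{Na98}), there is a triple $(G,Z,\lambda)$ with Sylow $\ell$-subgroup isomorphic to $D$ and with $\cH(G\mid\lambda)=\hgt(B)$.
So it suffices to show that every triple satisfies $d_\ell(G)\le5m(m+1)$, where $m=|\cH(G\mid\lambda)|$. We use induction on $m$, and we may assume that the triple is reduced.

Put $\bar G=G/Z$ and $U=O_\ell(G)$, so that $F(\bar G)=UZ/Z$.
Let $F_i$ denote the terms of the ascending Fitting series, and let $N/Z=F_{10}(\bar G)$.
Lemma \ref{descent} applies to each of the ten factors, and it gives $d_\ell(N)\le10m$.
We may therefore assume that $n=\nu(|G:N|)$ is positive.

By Gasch\"utz's theorem, $\Irr(F(\bar G)/\Phi(\bar G))$ is a faithful completely reducible module for $X=\bar G/F(\bar G)$.
By \cite[Thm.~E]{MW04}, every such module of a solvable group $X$ has an element whose stabilizer lies in $F_9(X)$.
Thus some $\mu\in\Irr(U)$ has $G_\mu\le N$.
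The irreducible characters of $G$ over $\mu\times\lambda$ have degree divisible by $|G:N|$, so $\max\cH(G\mid\lambda)\ge n$.

On the other hand, Lemma \ref{descent} provides a reduced triple $(G^*,Z^*,\lambda^*)$ with $\cH(G^*\mid\lambda^*)\subseteq\cH(G\mid\lambda)$, whose Sylow $\ell$-subgroups are isomorphic to those of $G/N$.
Then $O_\ell(G^*)\ne1$, so $G^*$ has no character of defect zero, and all elements of $\cH(G^*\mid\lambda^*)$ are less than $n$.
Hence $|\cH(G^*\mid\lambda^*)|\le m-1$. By induction,
$$d_\ell(G)\le10m+5(m-1)m=5m(m+1).\qedhere$$
\end{proof}

\end{document}
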